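\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bP}{\mathbf P}\newcommand{\bE}{\mathbf E}
\newcommand{\Po}{\mathbb P}\newcommand{\Eo}{\mathbb E}
\newcommand{\Z}{\mathbb Z}\newcommand{\ind}{\mathbf 1}
\newcommand{\tf}{\mathtt F}\newcommand{\Fav}{\mathfrak F}
\newcommand{\W}{\mathsf W}\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}\newcommand{\cp}{\mathfrak c}
\newcommand{\g}{\mathsf g}\newcommand{\G}{\mathsf G}
\newcommand{\ep}{\varepsilon}

\title[Pinning model in ergodic environment]{Pinning model in ergodic environment: exact criterion for a minimal critical point, and order of the transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

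\begin{document}

\begin{abstract}
We consider the pinning model in a stationary ergodic $\{-1,1\}$-valued environment. Berger conjectured that the critical point takes its minimal value $-\beta$ exactly when long attractive runs have subexponential probability, and proved this for monotone correlations. We disprove the conjecture, and give a necessary and sufficient condition that holds in every ergodic environment. In the same generality, we determine the free energy near $-\beta$ up to a power $1+\ep$, in terms of an annealed survival probability. For the signs of a Gaussian sequence with correlations $\sim c\,n^{-a}$, we find the essential singularity of the free energy with its exact constant for all $a\le 1$. It is doubly exponential when $a=1$.

\smallskip\noindent
\textit{Mathematics Subject Classification:} 82D60, 60K37, 60K05.

\noindent\textit{Keywords:} Polymer pinning, Correlated disorder, Infinite disorder, Rare regions, Entropic repulsion.
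\end{abstract}

\maketitle

\section{Introduction}

\subsection{Physical motivations}
A strongly correlated medium contains large regions that are much more favorable than the bulk. If these regions are frequent enough, they fix both the location and the order of a phase transition, and the criteria of Harris and Weinrib--Halperin no longer apply (see \cite{Vojta}). For a polymer interacting with a defect line, Berger \cite{B} called this situation \emph{infinite disorder}. We identify which rare regions matter in this model, and how much free energy they produce.

\subsection{Definition of the pinning model}
Let $\tau=(\tau_i)_{i\ge0}$, $\tau_0=0$, be a recurrent renewal process of law $\bP$. We assume, as in \cite{BL}, that $K(n):=\bP(\tau_1=n)>0$ for all $n\geq1$ and that
\[
K(n)\sim c_K\,n^{-(1+\alpha)}\qquad\text{for some }\alpha>0 .
\]
The value $\alpha=1$ is allowed. The environment $\omega\in\{-1,1\}^{\Z}$ has a stationary ergodic law $\Po$, with $0<\Po(\omega_0=1)<1$. For $\beta\geq0$ and $h\in\mathbb R$ set
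\[
Z_N:=\bE\Big[e^{\sum_{x\in\tau\cap[1,N]}(h+\beta\omega_x)}\ind_{\{N\in\tau\}}\Big],\qquad
\tf(\beta,h):=\lim_{N\to\infty}\frac1N\Eo\log Z_N .
\]
The limit exists and is non-negative. It is unchanged if $Z_N$ is replaced by the free partition function $Z_N^{\rm f}$, in which the indicator is dropped \cite{G}. The quenched and annealed critical points are
\[
h_c(\beta):=\sup\{h:\tf(\beta,h)=0\},\qquad
h_c^{\rm a}(\beta):=\sup\{h:\limsup_N \tfrac1N\log\Eo Z_N\le0\},
\]
and $-\beta\le h_c^{\rm a}(\beta)\le h_c(\beta)$. The pure free energy $\tf(u):=\tf(0,u)$ has critical point $0$ and critical exponent $\nu:=1\vee 1/\alpha$.

\subsection{Review of the known results}
In the terminology of \cite{B}, \emph{infinite disorder} holds when
\begin{equation}\label{ID}
\liminf_{n\to\infty}-\frac1n\log\Po(\omega_1=\dots=\omega_n=1)=0 .
\end{equation}
Berger proved that \eqref{ID} implies $h_c(\beta)=-\beta$. His main theorem \cite[Th.~1.6]{B} is the converse, under a monotonicity assumption on the correlations. He conjectured that this assumption can be removed \cite[Conj.~3.2]{B}.

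He also showed that $\tf(\beta,-\beta+u)=o(\tf(u))$. For the signs of a Gaussian sequence with non-negative correlations of order $n^{-a}$, $a<1$, he obtained
\begin{equation}\label{old}
c\,u^{-a}\le-\log\tf(\beta,-\beta+u)\le C\,|\log u|^{1/(1-a)}\,\tf(u)^{-a/(1-a)} .
\end{equation}
He left the case $a=1$ open, and expected $h_c(\beta)>-\beta$ there.

Matching bounds were found by Berger and Lacoin \cite{BL} for an environment made of independent runs with power-law lengths. Later work on correlated pinning, such as \cite{BP,CCP,GLZ}, concerns Gaussian charges with summable correlations or environments built from a renewal. To our knowledge, the conjecture and the gap in \eqref{old} had remained open.

\subsection{Outline of the results}
Long runs of $+1$'s need not be individually likely in order to localize the polymer: it is enough that they come in clusters. This leads to an exact criterion for $h_c(\beta)=-\beta$ (Theorem~\ref{thm:crit}) and to a counterexample to the conjecture (Theorem~\ref{thm:counter}). Theorem~\ref{thm:bounds} gives the order of the transition at $-\beta$ in a general environment. Theorem~\ref{thm:gauss} replaces \eqref{old} by an asymptotic equivalent, and covers $a=1$.

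The results are stated in Section~\ref{s:res} and discussed in Section~\ref{s:com}. Section~\ref{s:ann} contains the annealed estimates, Section~\ref{s:bounds} the general bounds on the free energy, and Section~\ref{s:gauss} the Gaussian case. Auxiliary estimates are in the appendices.

\section{Main results}\label{s:res}

\subsection{First notations}
We fix $\beta>0$ and write
\[
h=-\beta+u,\qquad \tf_\beta(u):=\tf(\beta,-\beta+u),\qquad \sigma_x:=\ind_{\{\omega_x=-1\}} .
\]
A contact at $x$ then has weight $e^{u-2\beta\sigma_x}$. We put $\alpha':=\frac12(\alpha\wedge1)$. The constants $c,C$ may depend on $K$, $\beta$ and $\Po$, and may change from line to line. All intervals of sites are intervals of $\Z$.

For a finite non-empty set $A=\{i_1<\dots<i_n\}\subset\Z$, let
\[
\Fav_A:=\{\omega_i=1\text{ for all }i\in A\},\qquad D(A):=\sum_{j=2}^n\log(i_j-i_{j-1}).
\]
Up to a constant factor, $D(A)$ is the entropy the polymer pays to jump over the holes of $A$. Define
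\[
\kappa:=\inf_A\frac{D(A)-\log\Po(\Fav_A)}{|A|}\ \geq 0.
\]
Since $\Po(\Fav_A)\le\Po(\omega_0=1)<1$, a set for which this ratio is at most $\ep$ has $|A|\ge c/\ep$. Thus \eqref{ID} says that the infimum over \emph{intervals} is zero.

\subsection{Criterion for a minimal critical point}

\begin{theorem}\label{thm:crit}
For every stationary ergodic environment and every $\beta>0$, the following are equivalent:
\[
{\rm(i)}\ \ h_c(\beta)=-\beta;\qquad{\rm(ii)}\ \ h_c^{\rm a}(\beta)=-\beta;\qquad{\rm(iii)}\ \ \kappa=0 .
\]
\end{theorem}

Condition (iii) involves neither $\beta$ nor $K$. Two kinds of assumptions reduce it to \eqref{ID}.

\begin{corollary}\label{cor:conj}
Assume one of the following, for all finite sets $A,B$:
\[
{\rm(a)}\ \ \Po(\Fav_A)\le\Po(\Fav_{[1,|A|]});\qquad{\rm(b)}\ \ \Po(\Fav_{A\cup B})\ge\Po(\Fav_A)\Po(\Fav_B).
\]
Then $h_c(\beta)=-\beta$ if and only if \eqref{ID} holds.
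\end{corollary}

Berger's assumption implies (a), so his theorem is recovered. Condition (b) holds for every positively associated environment. In general the conjecture fails. Below, the \emph{signs} of a Gaussian sequence $\W$ are $\omega_i:=\ind_{\{\W_i\ge0\}}-\ind_{\{\W_i<0\}}$. The sequence $\W$ is always stationary, centered and of unit variance, with $\rho_n:=\Eo[\W_0\W_n]\to0$. Its signs are therefore mixing.

\begin{theorem}\label{thm:counter}
Let $(r_n)_{n\ge0}$ be a convex sequence decreasing to $0$, with $r_0=1$ and $\sum r_n=\infty$. There is a Gaussian sequence with $|\rho_n|\le r_n$ whose signs satisfy
\[
\Po(\Fav_{[1,n]})\le e^{-cn}\ \text{ for all }n\geq 1,\qquad\text{and}\qquad h_c(\beta)=-\beta\ \text{ for all }\beta>0 .
\]
\end{theorem}

\subsection{Bounds on the free energy}
Suppose that the renewal is killed with probability $1-e^{-2\beta}$ at each visit to a repulsive site. Its quenched and annealed survival probabilities after $n$ steps are
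\[
S_n(x):=\bE\big[e^{-2\beta\sum_{j=1}^n\sigma_{x+\tau_j}}\big],\qquad s_n:=\Eo S_n(0).
\]
Set $\Psi(u):=\inf_{n\ge0}e^{un}s_n\in[0,1]$.

\begin{theorem}\label{thm:bounds}
For every $\ep>0$ there are $c,C,u_0>0$, depending only on $K,\beta,\ep$, such that in every stationary ergodic environment
\[
c\,\big(\tf(u)\Psi(cu)\big)^{1+\ep}\le\tf_\beta(u)\le C\,\tf(u)\Psi(Cu),\qquad 0<u\le u_0 .
\]
\end{theorem}

Computing $\Psi$ gives two immediate consequences.
\begin{itemize}
\item If $s_n=n^{-\zeta+o(1)}$ with $0\le\zeta<\infty$, then $\tf_\beta(u)=u^{\nu+\zeta+o(1)}$. The quenched exponent is the pure exponent plus the survival exponent.
\item If $-\log s_n\asymp n^b$ with $0<b<1$, then $-\log\tf_\beta(u)\asymp u^{-b/(1-b)}$.
\end{itemize}

\subsection{Case of the Gaussian signs environment}

\begin{proposition}\label{prop:dicho}
If $\sum|\rho_n|<\infty$, then $h_c(\beta)>-\beta$. If $\rho_n\ge0$ for all $n$ and $\sum\rho_n=\infty$, then $h_c(\beta)=-\beta$.
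\end{proposition}

In particular, the condition $\sum r_n=\infty$ in Theorem~\ref{thm:counter} is necessary.

\begin{theorem}\label{thm:gauss}
Assume that $\rho_n\sim c_\rho n^{-a}$, with $c_\rho>0$ and $0<a\le1$. Then for all $\alpha,\beta>0$ the following holds as $u\searrow0$.

If $a<1$,
\[
-\log\tf_\beta(u)\sim\big(\mathcal C\,|\log u|\big)^{\frac1{1-a}}\Big(\frac{1+\alpha}{\tf(u)}\Big)^{\frac a{1-a}},\qquad
\mathcal C:=\frac{\cos(\pi a/2)\,\Gamma(\frac{1+a}2)^2}{\pi\,c_\rho\,\Gamma(1+a)} .
\]

If $a=1$, then $h_c(\beta)=-\beta$ and
\[
\log\big(-\log\tf_\beta(u)\big)\sim\frac{(1+\alpha)\,|\log u|}{2c_\rho\,\tf(u)} .
\]
\end{theorem}

No assumption is made on the sign or the monotonicity of $\rho$, or on the spectral measure.

\section{General comments on the results}\label{s:com}

\subsection{Bounded environments}
Let $\omega$ be bounded, ergodic and non-constant, with essential supremum $\mathsf M$. Following \cite[\S3.1]{B}, put $\sigma_x^\eta:=\ind_{\{\omega_x<\mathsf M-\eta\}}$. Then
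\[
\eta\sigma_x^\eta\le\mathsf M-\omega_x\le\eta+2\|\omega_0\|_\infty\sigma_x^\eta .
\]
By Theorem~\ref{thm:crit}, $h_c(\beta)=-\mathsf M\beta$ if and only if the binary environment $1-2\sigma^\eta$ has $\kappa=0$ for all small $\eta>0$.

\subsection{Discussion of the criterion}
\begin{proof}[Proof of Corollary~\ref{cor:conj}]
We must show that $\kappa=0$ implies \eqref{ID}. Take $\ep$ small, and $A$ with $|A|=n\geq c/\ep$ and $\Po(\Fav_A)\ge e^{-\ep n}$. Case (a) is immediate.

In case (b), let $N$ exceed the diameter of $A$, so that at most $2N$ translates of $A$ meet $[1,N]$. Keep each of them independently with probability $\ep^{-1/2}/n$. On average, at most $2N\ep^{-1/2}/n$ translates are kept and at most $Ne^{-1/\sqrt\ep}$ sites of $[1,N]$ stay uncovered. Apply (b) to the kept translates and to the uncovered sites, take logarithms and average. This gives $-\frac1N\log\Po(\Fav_{[1,N]})\le2\sqrt\ep+Ce^{-1/\sqrt\ep}$.
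\end{proof}

\subsection{Comments on the bounds}
Theorem~\ref{thm:bounds} is false with $\ep=0$. Indeed, in the environment of \cite{BL}, whose run lengths have tail exponent $\vartheta>1$, one has $\tf_\beta(u)\asymp u^{\vartheta\nu}|\log u|^{1-\vartheta}$ for $\alpha\neq1$. On the other hand,
\[
s_n\ge\bP(\tau_n\le Cn^\nu)\,\Po(\Fav_{[1,Cn^\nu]})\ge cn^{\nu(1-\vartheta)},
\]
so that $\tf(u)\Psi(cu)\ge c'u^{\vartheta\nu}$.

Lemma~\ref{lem:lyap} below and Markov's inequality give $s_n\le e^{\beta-c_\beta n/k}+2\Po(0\in\cR_k)$ for every $k$. Hence $s_n\to0$ by ergodicity, and Theorem~\ref{thm:bounds} contains Berger's result $\tf_\beta(u)=o(\tf(u))$. We make no claim about the behavior near $h_c(\beta)$ when $\kappa>0$.

\subsection{Comments on the Gaussian signs environment}
The constant $\mathcal C$ is a Riesz capacity, as in the theory of entropic repulsion \cite{BDZ}. For $a<1$ and an absolutely continuous spectral measure, Feldheim, Feldheim and Muirhead \cite{FFM} prove that $-\log\Po(\Fav_{[1,L]})\sim(1-a)\,\mathcal C L^a\log L$. A strategy based on runs alone would thus produce $\nu|\log u|$ in place of $|\log u|$, which is not optimal when $\alpha<1$. The best regions are those where $\W$ is lifted to height $\sqrt{2|\log u|}$, and a density $o(u)$ of repulsive sites is tolerated.

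For $a=1$, the subexponential decay of persistence probabilities was established, in continuous time, by Dembo and Mukherjee \cite{DM}. The new point in that case is the behavior of the free energy.

\subsection{Origin of the methods}
Our lower bounds use the rare-stretch strategy of \cite{BG,GT}. Lemma~\ref{lem:lyap} refines the observation of \cite{BL,B} that runs shorter than $c/u$ do not attract the polymer. Fractional moments are used as in \cite{DGLT}. The bound on runs in Theorem~\ref{thm:counter} follows the principle that persistence is governed by the spectral measure at the origin \cite{FF}. Theorem~\ref{thm:bounds} is analogous to the classical relation between Lifshitz tails and survival among traps \cite{Sz}.

\section{Annealed estimates, proof of (ii)$\Rightarrow$(iii)}\label{s:ann}

The implication (i)$\Rightarrow$(ii) follows from $-\beta\le h_c^{\rm a}\le h_c$. We prove (ii)$\Rightarrow$(iii) here, and (iii)$\Rightarrow$(i) in Section~\ref{s:low}.

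\subsection{The polymer outside long runs}
Let $\cR_k$ be the union of all intervals of $k$ sites on which $\omega\equiv1$. The next two lemmas hold for every fixed $\omega$.

\begin{lemma}\label{lem:lyap}
There is $c_\beta\in(0,1)$ such that for all $k,n\ge1$ and $x\in\Z$,
\[
\bE\exp\Big(\sum_{i=1}^n\Big[\frac{2c_\beta}k\ind_{\{x+\tau_i\notin\cR_k\}}-2\beta\sigma_{x+\tau_i}\Big]\Big)\le e^\beta .
\]
\end{lemma}

\begin{proof}
Let $\g(l):=\bP(l\in\tau)$ and $\G(l):=\sum_{0\le j<l}\g(j)$. By \eqref{renewal}, there is $c_0\in(0,1]$ such that $c_0\G(l)\le l\g(l)$ for all $l$. Put $\psi:=0$ on $\cR_k$. For $y\notin\cR_k$, let $l\in[0,k)$ be the smallest integer with $\omega_{y+l}=-1$, and put
\[
\psi(y):=\g(l)-c_0\G(l)/k\in[0,1].
\]
If $l\ge1$, none of the sites $y,\dots,y+l$ is in $\cR_k$. The renewal equations
\[
\sum_{j=1}^lK(j)\g(l-j)=\g(l),\qquad\sum_{j=1}^lK(j)\G(l-j)=\G(l)-1
\]
then give $\bE\psi(y+\tau_1)\ge\psi(y)+c_0/k$.

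Set $\phi:=1-(1-e^{-\beta})\psi\in[e^{-\beta},1]$ and $2c_\beta:=c_0(1-e^{-\beta})\le\beta$. We claim that for every $y$,
\[
\exp\Big(\frac{2c_\beta}k\ind_{\{y\notin\cR_k\}}-2\beta\sigma_y\Big)\,\bE\phi(y+\tau_1)\le\phi(y).
\]
If $y\in\cR_k$, then $\phi(y)=1$ and this is clear. If $\omega_y=-1$, then $\phi(y)=e^{-\beta}$ and it follows from $2c_\beta\le\beta$. In the remaining case, $\bE\phi(y+\tau_1)\le\phi(y)-2c_\beta/k\le e^{-2c_\beta/k}\phi(y)$. Iterating the claim and using $e^{-\beta}\le\phi\le1$ proves the lemma.
\end{proof}

For $\ell\ge k$, let $B_j:=((j-1)\ell,j\ell]$. We call $j$ \emph{good} if $B_j\cap\cR_k\ne\emptyset$.

\begin{lemma}\label{lem:cg}
Assume $0<uk\le c_\beta$ and set $Q:=Ck^{3+\alpha}\ell^2e^{\ell\tf(u)}$, with $C$ large enough. Then, with $j_0:=0$,
\[
Z_N\le Ck^{3+\alpha}\sum_{m\ge0}\ \sum_{1\le j_1<\dots<j_m\le\lceil N/\ell\rceil}\ \prod_{i=1}^m\frac{Q\,\ind_{\{j_i\text{ good}\}}}{(j_i-j_{i-1})^{1+\alpha}} .
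\]
\end{lemma}

\begin{proof}
For $x<y$, let $\hat Z(x,y)$ be the total weight of the trajectories from $x$ to $y$ with no contact in $\cR_k\cap(x,y)$. The contact at $y$ is counted and the one at $x$ is not.

If such a trajectory has $n$ steps, then one of them, say the $i$-th, has length at least $(y-x)/n$. Its factor $K$ is at most $Cn^{1+\alpha}(y-x)^{-1-\alpha}$. We sum over the first $i-1$ steps using Lemma~\ref{lem:lyap}. We sum over the last $n-i$ steps, read backwards from $y$, using the same lemma for the reflected environment. This gives
\[
\hat Z(x,y)\le\frac C{(y-x)^{1+\alpha}}\sum_{n\ge1}n^{2+\alpha}e^{un-2c_\beta(n-1)/k}\le\frac{Ck^{3+\alpha}}{(y-x)^{1+\alpha}} .
\]

Now decompose $Z_N$ according to the blocks $B_{j_1},\dots,B_{j_m}$ that contain a contact in $\cR_k\cap[1,N)$. Let $x_i\le y_i$ be the first and last such contacts in $B_{j_i}$, and let $y_0:=0$. There are at most $\ell^2$ choices for $(x_i,y_i)$. By \eqref{pure}, the part between $x_i$ and $y_i$ contributes at most $e^{\ell\tf(u)}$. The other parts contribute $\hat Z(y_{i-1},x_i)$, where $x_i-y_{i-1}\ge j_i-j_{i-1}$, and finally $\hat Z(y_m,N)\le Ck^{3+\alpha}$.
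\end{proof}

\subsection{Annealed bound when $\kappa>0$}
Take $\ell=k$ and $u=c_\beta/k$, so that $Q\le Ck^{5+\alpha}$. Fix $j_1<\dots<j_m$ and put $d_i:=j_i-j_{i-1}$. If all the $j_i$ are good, there are intervals $I_i$ of $k$ sites, with $I_i\cap B_{j_i}\neq\emptyset$, such that $\Fav_A$ holds for $A:=\bigcup I_i$. There are at most $(2k)^m$ choices of these intervals.

A site belongs to at most three of the $I_i$, so $|A|\ge km/3$. Pick $z_i\in I_i\cap B_{j_i}$. Every maximal interval of $A$ contains some $z_i$. Hence the holes of $A$ lie in distinct intervals $(z_{i-1},z_i)$, and $D(A)\le\sum_i\log(2kd_i)$. By the definition of $\kappa$,
\[
\Po(\Fav_A)\le\Po(\Fav_A)^{\alpha'}\le\prod_{i=1}^m(2kd_i)^{\alpha'}e^{-\alpha'\kappa k/3}.
\]
Lemma~\ref{lem:cg} now gives
\[
\sup_N\Eo Z_N\le Ck^{3+\alpha}\sum_{m\ge0}\Big(Ck^{7+\alpha}e^{-\alpha'\kappa k/3}\sum_{d\ge1}d^{-1-\alpha+\alpha'}\Big)^m .
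\]
If $\kappa>0$, this is finite for large $k$. Then $h_c^{\rm a}(\beta)\ge-\beta+c_\beta/k>-\beta$. \qed

\section{Bounds on the free energy}\label{s:bounds}

\subsection{Lower bounds}\label{s:low}

\begin{lemma}\label{lem:rare}
Let $u,b\geq0$, and suppose that $\Po(\max_{0\le y\le L}Z_y\ge e^b)\ge p>0$. Then
\[
\tf_\beta(u)\ge\frac p{L+1}\Big(b-(1+\alpha)\log\frac{L+1}p-C\Big),
\]
where $C$ depends only on $K$ and $\beta$.
\end{lemma}

\begin{proof}
We may assume that the right-hand side is positive. Let $\Delta:=(L+1)/p$ and $N:=n(L+1)+1$. Among the sites $j(L+1)+1$, $0\le j<n$, select those from which the shifted environment satisfies the event in the statement. Their number $M$ has $\Eo M\ge np$.

Consider the trajectories that jump to each selected site $x$ in turn, continue from $x$ to the corresponding maximizer $x+y$, and finally jump to $N$. The $M+1$ imposed jumps have total length at most $N$. A jump of length $d$ has weight at least $ce^{-2\beta}d^{-1-\alpha}$. Since $\log d\le\log\Delta+d/\Delta$,
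\[
\log Z_N\ge Mb-(M+1)\big(C+(1+\alpha)\log\Delta\big)-(1+\alpha)N/\Delta .
\]
Take expectations, divide by $N$ and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of (iii)$\Rightarrow$(i) in Theorem~\ref{thm:crit}]
Fix $u>0$. Take $A$ with $\min A=0$, $|A|=n\geq c/\ep$ and $D(A)-\log\Po(\Fav_A)\le\ep n$. Let $L:=\max A$, so that $L+1\le ne^{\ep n}$. The set $A$ consists of at most $1+\ep n/\log2$ maximal intervals.

Keep only the trajectories that visit both ends of each of these intervals and jump over the holes. By \eqref{pure}, on $\Fav_A$,
\[
\log Z_L\ge n\tf(u)-C_u(1+\ep n).
\]
For small $\ep$, Lemma~\ref{lem:rare} with $p=e^{-\ep n}$ gives $\tf_\beta(u)>0$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:bounds}]
Fix $\delta\in(0,1)$ and set
\[
M:=\lceil1/\delta\rceil,\qquad C_1:=(2+\alpha)(5\nu+8)+1,\qquad c_1:=\delta/(2MC_1).
\]
We may assume that $\psi:=\Psi(c_1u)>0$. Let $I:=-\log(u\psi)\ge|\log u|$, and
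\[
n:=\lceil C_1I/u\rceil,\qquad L:=\lceil(ne^{3\delta I})^{\nu+\delta}\rceil .
\]
By the definition of $\Psi$, we have $s_{Mn}\ge\psi e^{-c_1uMn}\ge s:=\psi e^{-\delta I}$, and $s\ge e^{-2I}$. Since $\eta:=1/(\nu+\delta)<\alpha\wedge1$,
\[
\bP(\tau_n>L)\le n\,\bE[\tau_1^\eta]\,L^{-\eta}\le C_\delta e^{-3\delta I}.
\]
Thus $\bP(\tau_n>L)^M\le s/2$ for small $u$.

Cut the first $Mn$ steps into $M$ groups of $n$ steps. Unless every group has length greater than $L$, keep only the killing in a group of length at most $L$. By stationarity,
\[
s_{Mn}\le\bP(\tau_n>L)^M+M\,\Eo X,\qquad X:=\bE\big[e^{-2\beta\sum_{j=1}^n\sigma_{\tau_j}}\ind_{\{\tau_n\le L\}}\big].
\]
As $0\le X\le1$, we get $\Po(X\ge p)\ge p$ for $p:=s/(4M)$. On the event $\{X\geq p\}$ we have $\max_{y\le L}Z_y\ge e^{un}p/L$.

For small $u$ we have $n\le e^{\delta I}/u$, $L+1\le u^{-\nu}e^{(4\nu+6)\delta I}$ and $p\ge\psi e^{-2\delta I}$. Therefore
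\[
\frac p{L+1}\ge\psi u^\nu e^{-(4\nu+8)\delta I}\ge e^{-(5\nu+8)I}.
\]
By the choice of $C_1$, the bracket in Lemma~\ref{lem:rare} is at least $I-C\ge1$. Hence $\tf_\beta(u)\ge\psi u^\nu(u\psi)^{(4\nu+8)\delta}$. We conclude using $\tf(u)\le Cu^\nu$ and $\tf(u)\le u$, with $\delta$ small.
\end{proof}

\subsection{Upper bound}
The next lemma will also be applied to a coarse-grained model, so we state it for an arbitrary recurrent renewal $\tau$. Let $(V_x)_{x\in\Z}$ be a stationary sequence with values in $[-\infty,v]$, where $v\ge0$. Set
\[
Z_y^V:=\bE\big[e^{\sum_{x\in\tau\cap[1,y]}V_x}\ind_{\{y\in\tau\}}\big],\qquad Y_n(x):=\bE\big[e^{\sum_{j=1}^nV_{x+\tau_j}}\big].
\]

\begin{lemma}\label{lem:up}
For all $n,\ell\ge1$, with $\Lambda:=\bE\, e^{v|\tau\cap[0,\ell)|}$,
\[
\limsup_{N\to\infty}\frac1N\Eo\log\sum_{y=0}^NZ_y^V\le\frac{\log\Lambda}\ell\ \Po\Big(\max_{0\le x<\ell}Y_n(x)>1\Big).
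\]
\end{lemma}

\begin{proof}
Fix $V$. Call the block $[j\ell,(j+1)\ell)$ \emph{open} if it contains a site $x$ with $Y_n(x)>1$. Let $\mathcal N$ be the number of open blocks that meet $[0,N]$.

We cut the trajectory into stages. A stage that starts in an open block ends with the step that leaves this block, and its conditional mean weight is at most $\Lambda$. Any other stage lasts $n$ steps, and its conditional mean weight is at most $1$. Let $X_i$ be the weight of the first $i$ stages, divided by $\Lambda$ once for each of them that starts in an open block. Then $\bE X_i\le1$.

The renewal is increasing, so at most one stage starts in each open block. A stage has at most $n\vee\ell$ steps. If $y\in\tau\cap[1,N]$, the weight accumulated up to $y$ is therefore at most $e^{v(n\vee\ell)}\Lambda^{\mathcal N}X_i$ for some $0\le i<N$. Hence $Z_y^V\le Ne^{v(n\vee\ell)}\Lambda^{\mathcal N}$. Sum over $y$, take logarithms and average.
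\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:bounds}]
Take $\ell\asymp1/\tf(u)$, $m=\lceil1/u\rceil$ and $\pi$ as in Lemma~\ref{lem:hom}. Let $n\ge m$ and $t:=e^{-2un}$. Lemma~\ref{lem:up}, applied with $V_x=u-2\beta\sigma_x$ and $2n$ steps, gives
\[
\tf_\beta(u)\le C\,\tf(u)\,\Po\Big(\max_{0\le x<\ell}S_{2n}(x)>t\Big).
\]
For $1\le j\le m$ we have $S_{2n}(x)\le\bE S_n(x+\tau_j)$. Average over $j$ and use Lemma~\ref{lem:hom}. For all $\lambda\ge1$ and $0\le x<\ell$,
\[
S_{2n}(x)\le\sum_y\pi(y)S_n(x+y)\le C\lambda^{-\alpha'}+\frac{C\lambda}\ell\sum_{1\le z\le2\lambda\ell}S_n(z).
\]
The right-hand side does not depend on $x$. Choose $\lambda$ such that its first term equals $t/2$. By Markov's inequality, the probability above is at most $C\lambda^2s_n/t\le Ce^{Cun}s_n$.

Finally, for $n<m$ we have $s_n\ge s_m$ and $um\le2$. So restricting the infimum in $\Psi$ to $n\ge m$ changes it by at most a constant factor.
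\end{proof}

\section{The Gaussian signs environment}\label{s:gauss}

We write $\|\cdot\|$ for the Cameron--Martin norm. The standard facts (G1)--(G3) are recalled in Appendix~\ref{a:gauss}.

\subsection{Proof of Proposition~\ref{prop:dicho} and Theorem~\ref{thm:counter}}
Assume that $\bar\rho:=\sum_{n\in\Z}|\rho_n|<\infty$. The variable $\sum_{i\in A}\max(-\W_i,0)$ has mean $|A|/\sqrt{2\pi}$, and it is a $\sqrt{|A|\bar\rho}$-Lipschitz function of independent standard Gaussians. It vanishes on $\Fav_A$. Gaussian concentration gives $\Po(\Fav_A)\le e^{-|A|/(4\pi\bar\rho)}$, so $\kappa>0$.

Next let $r\ge0$ be any non-summable correlation function, and let $\Sigma_N:=\sum_{|j|\le N}r_j$. The function $f^N:=\Sigma_N^{-1}\,r*\ind_{[-2N,2N]}$ satisfies, for the norm associated with $r$,
\begin{equation}\label{fN}
f^N\ge1\text{ on }[0,N),\qquad\liminf_{N\to\infty}\|f^N\|^2/N=0 .
\end{equation}
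Indeed $\|f^N\|^2\le(4N+1)\Sigma_{4N}/\Sigma_N^2$, and $\Sigma_{4N}\le5\Sigma_N$ infinitely often because $\Sigma_N\le2N+1$. Taking $r=\rho$, $A=[0,N)$ and $f=tf^N$ in (G2), we get $\kappa\le-\log\Po(|\W_0|\le t)$ for every $t$. Hence $\kappa=0$, and Proposition~\ref{prop:dicho} is proved.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
By P\'olya's criterion, $n\mapsto r_{|n|}$ is a correlation function. Let $X^k,\tilde X^k$, $k\geq1$, be Gaussian sequences with this correlation function, and let $\xi$ be an IID standard Gaussian sequence, all independent. With $\lambda_k:=\pi/(3k)$, set
\[
\W_n:=\frac{\xi_n}{\sqrt2}+\sum_{k\ge1}2^{-(k+1)/2}\big(X_n^k\cos\lambda_kn+\tilde X_n^k\sin\lambda_kn\big).
\]
This sequence is stationary with unit variance. For $n\ge1$, $\rho_n=r_n\sum_k2^{-k-1}\cos\lambda_kn$.

\emph{Runs are exponentially unlikely.} The sequence $(n-j)r_j$, $0\le j\le n$, is non-increasing. Abel summation gives
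\[
\sum_{|j|<n}(n-|j|)r_{|j|}\cos\lambda_kj\le\frac n{\sin(\lambda_k/2)}\le3kn .
\]
Hence $\W_1+\dots+\W_n$ has variance at most $Cn$. Because of $\xi$, the vector $(\W_1,\dots,\W_n)$ has a density bounded by $1$. On $\Fav_{[1,n]}$, either its sum exceeds $n/10$, or it lies in a simplex of volume $(n/10)^n/n!$. Thus $\Po(\Fav_{[1,n]})\le e^{-cn}+(e/10)^n$. Since also $\Po(\Fav_{[1,n]})\le1/2$, the first claim follows.

\emph{One has $\kappa=0$.} Fix $k$ and $t$, and let $A:=[0,N)\cap([-k,k]+6k\Z)$. We have $\cos\lambda_ki\ge1/2$ on $A$. For large $N$,
\[
|A|\ge N/4,\qquad D(A)\le\Big(\frac N{6k}+1\Big)\log(4k).
\]
Shifting $X^k$ by $2^{(k+3)/2}tf^N$ shifts $\W$ by $f_i:=2tf_i^N\cos\lambda_ki$. This function is at least $t$ on $A$, and its squared norm for $\W$ is at most $2^{k+3}t^2\|f^N\|^2$. By (G2) and \eqref{fN},
\[
\kappa\le\frac{2\log(4k)}{3k}-\log\Po(|\W_0|\le t).
\]
Let $k,t\to\infty$ and apply Theorem~\ref{thm:crit}.
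\end{proof}

\subsection{Theorem~\ref{thm:gauss}: lower bound on the free energy}
Define
\[
\cp(L):=\mathcal CL^a\quad(a<1),\qquad\cp(L):=\frac L{2c_\rho\log L}\quad(a=1).
\]
For $\theta>0$, let $L_\theta=L_\theta(u)$ be the solution of
\begin{equation}\label{Ltheta}
\theta L_\theta\,\tf(u)=(1+\alpha)\,|\log u|\,\cp(L_\theta).
\end{equation}
Then $L_\theta=\theta^{-1/(1-a)}L_1$ if $a<1$, and $L_\theta=L_1^{1/\theta}$ if $a=1$. In both cases $L_\theta\tf(u)$ grows at least like a power of $1/u$, and $\log L_\theta=o(L_\theta\tf(u))$. The theorem states that
\[
-\log\tf_\beta(u)\sim\frac{L_1\tf(u)}{1+\alpha}\quad(a<1),\qquad\log(-\log\tf_\beta(u))\sim\log L_1\quad(a=1).
\]

Fix $\theta<1$, and $\ep>0$ with $(1+\ep)\theta<1$. Let $L:=\lceil L_\theta\rceil$. By Lemma~\ref{lem:cap}(a), there is $f$ with
\[
f\ge\sqrt{2|\log u|}\text{ on }[1,L],\qquad\tfrac12\|f\|^2\le(1+\ep)|\log u|\,\cp(L).
\]
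In the environment given by the signs of $\W+f$, each site of $[1,L]$ is repulsive with probability $o(u)$, uniformly.

Let $\bP_{L,u}$ be the pure polymer measure with free boundary condition. By Jensen's inequality and \eqref{pure},
\[
\log Z_L^{\rm f}\ge L\tf(u)-u-2\beta\sum_{x=1}^L\sigma_x\bP_{L,u}(x\in\tau).
\]
By convexity in $u$ and \eqref{pure},
\[
\sum_{x=1}^L\bP_{L,u}(x\in\tau)\le\frac1u\log Z_L^{\rm pur,f}(2u)\le\frac{CL\tf(u)}u .
\]
So in the shifted environment the random sum above has mean $o(L\tf(u))$. Moreover $Z_L^{\rm f}\le(L+1)\max_{y\le L}Z_y$. Hence $\max_{y\le L}Z_y\ge e^{(1-o(1))L\tf(u)}$ with probability at least $3/4$ in that environment.

By (G1), the same event has probability at least $p:=\frac14e^{-(1+\ep)|\log u|\cp(L)}$ in the original environment. By \eqref{Ltheta}, $(1+\alpha)\log(1/p)\sim(1+\ep)\theta L\tf(u)$. The bracket in Lemma~\ref{lem:rare} thus tends to infinity, and for small $u$
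\[
-\log\tf_\beta(u)\le\log\frac{L+1}p\le\frac{L_\theta\tf(u)}{1+\alpha}.
\]
Letting $\theta\nearrow1$ proves one half of the theorem, and shows that $h_c(\beta)=-\beta$.

\subsection{Theorem~\ref{thm:gauss}: upper bound on the free energy}
Fix $\theta>\theta'>1$. We use Lemma~\ref{lem:cg} with
\[
k:=\lfloor c_\beta/u\rfloor,\qquad\ell:=\lceil|\log u|^2/\tf(u)\rceil,\qquad H:=\ell\,\tf(u)\sim|\log u|^2 .
\]
With this choice $\log Q\sim H$. Put $m:=\lfloor L_\theta/\ell\rfloor$ and $R:=\lceil(m/u)^{4/a}\rceil$. Call $J\subset\Z$ \emph{sparse} if every interval of $R$ integers contains at most $m$ points of $J$.

\begin{lemma}\label{lem:key}
For small $u$, every sparse set $J$ with $|J|=n\le m/u$ satisfies
\[
\Po(\text{every }j\in J\text{ is good})\le\exp\Big(-\frac{\theta'Hn}{1+\alpha}\Big).
\]
\end{lemma}

\begin{proof}
We show that the event is far, in the Cameron--Martin norm, from a typical event. Fix a small $\ep>0$ and set
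\[
q:=\lfloor u^{-\ep}\rfloor,\qquad k':=\lfloor k/q\rfloor,\qquad t:=\sqrt{2(1-3\ep)|\log u|}.
\]
Call $j$ \emph{rough} if every interval of $k'$ sites in $B_j^+:=B_{j-1}\cup B_j\cup B_{j+1}$ contains a site where $\W\le-t$. By Lemma~\ref{lem:low} and a union bound, a given $j$ is rough with probability tending to $1$. So for small $u$, the event $T$ that at least $(1-\ep)n$ points of $J$ are rough has probability at least $1/2$.

Let $\mathsf w\in T$, and let $\mathsf w'$ be a configuration in which every $j\in J$ is good. Put $f:=\mathsf w'-\mathsf w$. Let $J'$ be the set of points of $J$ that are rough for $\mathsf w$, and $n':=|J'|$. For $j\in J'$, we have $\mathsf w'\ge0$ on an interval of $k$ sites in $B_j^+$. This interval contains $q$ disjoint intervals of $k'$ sites. Hence $f\ge t$ on some set $P_j\subset B_j^+$ with $|P_j|=q$.

Cut $J'$ into clusters at the gaps larger than $R/n$. Each cluster has diameter less than $R$, so its cardinality $m_i$ is at most $m$. Let $\mu_i$ be the probability measure given by Lemma~\ref{lem:cap}(b) for the $i$-th cluster. Let $\mu:=\sum_im_i\mu_i$, which has mass $n'$.

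The supports of distinct $\mu_i$ are at distance at least $R/(2n)$. The cross terms in the energy $\cE(\mu)$ therefore total at most
\[
Cn'^2(n/R)^a\le Cn'n^2R^{-a}\le Cn'u^2 .
\]
Since $x/\cp(x\ell)$ is increasing in $x$,
\[
\cE(\mu)\le n'\Big(C_\ep q^{-a/2}+(1+\ep)\frac m{\cp(m\ell)}+Cu^2\Big)\le(1+2\ep)\,n'\,\frac{(1+\alpha)|\log u|}{\theta H}.
\]
For the last step, \eqref{Ltheta} gives $m/\cp(m\ell)\sim(1+\alpha)|\log u|/(\theta H)$. This is of order $1/|\log u|$, while the other two terms are polynomially small in $u$.

Now $tn'\le\sum_x\mu_xf_x\le\|f\|\,\cE(\mu)^{1/2}$, and so
\[
\frac12\|f\|^2\ge\frac{(1-3\ep)(1-\ep)}{1+2\ep}\cdot\frac{\theta Hn}{1+\alpha}.
\]
For $\ep$ small enough, the lemma follows from (G3).
\end{proof}

Choose $\gamma<1$ with $1<\gamma(1+\alpha)<\theta'$. Consider the renewal with inter-arrival law $d^{-\gamma(1+\alpha)}/z$, where $z$ is the normalizing constant. Let $v:=\log(zQ^\gamma)\sim\gamma H$. Put $V_j:=v$ if $j$ is good, and $V_j:=-\infty$ otherwise. Raise the inequality of Lemma~\ref{lem:cg} to the power $\gamma$ and use $(\sum x_i)^\gamma\le\sum x_i^\gamma$. This gives
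\begin{equation}\label{frac}
\gamma\ell\,\tf_\beta(u)\le\limsup_{N\to\infty}\frac1N\Eo\log\sum_{y=0}^NZ_y^V ,
\end{equation}
where $Z^V$ refers to the new renewal. We apply Lemma~\ref{lem:up} to this model with blocks of length one, so that $\log\Lambda=v$.

\smallskip
\emph{The case $a=1$.} Every set with $m$ points is sparse. By Lemma~\ref{lem:key},
\[
\Eo Y_m(0)\le e^{vm-\theta'Hm/(1+\alpha)}\le e^{-cHm}.
\]
Hence $\gamma\ell\,\tf_\beta(u)\le ve^{-cHm}$. Since $Hm\sim L_\theta\tf(u)$, we get $\log(-\log\tf_\beta(u))\ge(1-o(1))\theta^{-1}\log L_1$. Let $\theta\searrow1$.

\smallskip
\emph{The case $a<1$.} Here $m$ and $R$ are bounded by powers of $1/u$, so $\log R=o(H)$. Call $j$ \emph{crowded} if it is good and $[j,j+R)$ contains at least $m$ good indices. By Lemma~\ref{lem:key},
\[
\Po(0\text{ is crowded})\le R^me^{-\theta'Hm/(1+\alpha)}\le e^{-Hm/(1+\alpha)}.
\]
The good indices that are not crowded form a sparse set. Indeed, if an interval of $R$ integers contained $m$ of them, the first one would be crowded.

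Let $n:=\lfloor m/u\rfloor$. Define $V'$ from $V$ by lowering its value to $-2nv$ at the crowded indices. This lowers the right-hand side of \eqref{frac} by at most $(2n+1)v\,\Po(0\text{ is crowded})$. For $V'$, a trajectory of $n$ steps that visits a crowded index has weight at most $e^{-vn}$. Any other trajectory of positive weight visits a sparse set of good indices. Hence, by Lemma~\ref{lem:key},
\[
\Eo Y_n(0)\le e^{-vn}+e^{vn-\theta'Hn/(1+\alpha)}\le2e^{-cHn}\qquad\text{for the potential }V'.
\]
Lemma~\ref{lem:up} gives
\[
\gamma\ell\,\tf_\beta(u)\le(2n+1)v\,e^{-Hm/(1+\alpha)}+2v\,e^{-cHn}.
\]
The prefactors are polynomial in $1/u$, and $n/m\to\infty$. Therefore $-\log\tf_\beta(u)\ge(1-o(1))L_\theta\tf(u)/(1+\alpha)$. Letting $\theta\searrow1$ completes the proof of Theorem~\ref{thm:gauss}. \qed

\appendix
\section{On Gaussian sequences}\label{a:gauss}

For finitely supported $\mu$, let $\cE(\mu):=\sum_{x,y}\mu_x\mu_y\rho_{x-y}$. Then $\|\rho*\mu\|^2=\cE(\mu)$, and $\sum_x\mu_xf_x\le\|f\|\,\cE(\mu)^{1/2}$ for every $f$ of finite norm. We use the following facts (see \cite{Bog}).

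\begin{itemize}
\item[(G1)] If $\Po(\W+f\in E)\ge3/4$, then $\Po(\W\in E)\ge\frac14e^{-\|f\|^2/2}$. This follows from the Cameron--Martin formula, since the linear term in the density has a given sign with probability at least $1/2$.
\item[(G2)] If $f\ge t>0$ on $A$, then $\Po(\Fav_A)\ge e^{-\|f\|^2/2}\,\Po(|\W_0|\le t)^{|A|}$. Indeed, $\Fav_A$ contains the shift by $f$ of the symmetric set $\{\max_A|\W|\le t\}$. The shift costs a factor at most $e^{-\|f\|^2/2}$, and \v{S}id\'ak's inequality applies to the symmetric set.
\item[(G3)] If $\Po(\W\in T)\ge1/2$ and $\|\mathsf w'-\mathsf w\|\ge d$ for all $\mathsf w\in T$ and $\mathsf w'\in E$, then $\Po(\W\in E)\le e^{-d^2/2}$. This follows from the Gaussian isoperimetric inequality.
\end{itemize}

From now on $\rho_n\sim c_\rho n^{-a}$ with $0<a\le1$. We set $\rho^*_n:=\sup_{j\ge n}|\rho_j|\sim c_\rho n^{-a}$.

\begin{lemma}\label{lem:cap}
Fix $\ep>0$.

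{\rm(a)} For large $L$, there is $f$ with $f\ge1$ on $[1,L]$ and $\|f\|^2\le(1+\ep)\cp(L)$.

{\rm(b)} Let $\ell$ be large, $q\le\ell$ and $m\geq1$. Let $j_1<\dots<j_m$, and let $P_i\subset B_{j_i}^+$ be sets of $q$ sites. There is a probability measure $\mu$ on $\bigcup P_i$ such that
\[
m\,\cE(\mu)\le C_\ep q^{-a/2}+(1+\ep)\,m/\cp(m\ell).
\]
\end{lemma}

\begin{proof}
For $a<1$, let $\varphi(y):=\pi^{-1}\cos(\pi a/2)\,(y(1-y))^{(a-1)/2}$ on $(0,1)$. This is the classical Riesz equilibrium density \cite[Ch.~II]{Lan}. It satisfies
\[
\int_0^1|x-y|^{-a}\varphi(y)\,dy=1\quad\text{for }x\in[0,1],\qquad\int_0^1\varphi=c_\rho\mathcal C .
\]

(a) Let $a<1$. Rescale $\varphi$ to the equilibrium density of $[-\delta,1+\delta]$, and convolve it with a smooth probability density supported in $[-\delta,\delta]$. The result $\varphi_\delta$ is continuous with compact support. Its potential equals $1$ on $[0,1]$, and its energy is at most $(1+2\delta)^ac_\rho\mathcal C$. Put $\mu_x:=c_\rho^{-1}L^{a-1}\varphi_\delta(x/L)$.

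For $a=1$, put instead $\mu:=(2c_\rho\log L)^{-1}\ind_{[-\delta L,(1+\delta)L]}$.

In both cases, comparing sums with integrals shows that $\rho*\mu\to1$ uniformly on $[1,L]$, and that $\cE(\mu)\le(1+2\delta+o(1))\cp(L)$. Take $\delta$ small and $f=(1+\delta)\rho*\mu$.

(b) Let $\mu$ give mass $p_i$ to $P_i$, spread uniformly, where $\sum p_i=1$ and $p_i\le C_\ep/m$. For every site $x$,
\[
\frac1q\sum_{y\in P_i}|\rho_{x-y}|\le\frac2q\sum_{n=0}^q\rho_n^*\le Cq^{-a/2}.
\]
So the pairs with $|i-i'|\le3$ contribute at most $C_\ep q^{-a/2}/m$ to $\cE(\mu)$. If $|i-i'|\ge4$, then $P_i$ and $P_{i'}$ are at distance at least $(|i-i'|-3)\ell$. These pairs contribute at most
\begin{equation}\label{far}
(1+o(1))\,c_\rho\ell^{-a}\sum_{|i-i'|\ge4}p_ip_{i'}(|i-i'|-3)^{-a},\qquad\ell\to\infty .
\end{equation}
For $a=1$, take $p_i=1/m$. The sum is then at most $2(1+\log m)/m\le2\log(m\ell)/m$, which is enough.

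For $a<1$, take $p_i$ proportional to $\chi(i/m)$, where $\chi$ is the probability density proportional to $\min(\varphi,M)$. As $m\to\infty$, the sum is equivalent to $m^{-a}\iint\chi(x)\chi(y)|x-y|^{-a}\,dx\,dy$. This integral tends to $1/(c_\rho\mathcal C)$ as $M\to\infty$. For large $M$, this proves the bound for all $m\ge m_0(\ep)$. For $m<m_0(\ep)$, \eqref{far} is at most $C\ell^{-a}\le C_\ep q^{-a/2}/m$.
\end{proof}

\begin{lemma}\label{lem:low}
Let $\ep<1/3$, and let $q,k',t$ be as in the proof of Lemma~\ref{lem:key}. Then $\Po(\min_{1\le x\le k'}\W_x>-t)$ decays faster than any power of $u$.
\end{lemma}

\begin{proof}
Keep $n:=\lfloor k'/q\rfloor\asymp u^{-1+2\ep}$ sites spaced by $q$. Their correlations are at most $r:=\rho_q^*\asymp u^{a\ep}$. By Slepian's lemma, the probability can only increase if the corresponding variables are replaced by $\sqrt r\,\xi_0+\sqrt{1-r}\,\xi_i$, with $\xi_i$ independent standard Gaussians. It is thus at most
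\[
\Po(\sqrt r\,\xi_0>1)+\big(1-\Po(\sqrt{1-r}\,\xi_1\le-t-1)\big)^n\le e^{-1/(2r)}+\exp\big(-u^{-\ep+o(1)}\big).\qedhere
\]
\end{proof}

\section{Estimates on the homogeneous model}

The following estimates are classical; the first is Doney's theorem when $\alpha<1$ and Erickson's when $\alpha=1$. See \cite[Ch.~2 and App.~A]{G}. For $n\ge1$ and small $u$,
\begin{equation}\label{renewal}
\g(n)\asymp\begin{cases}n^{\alpha-1}\\1/\log(1+n)\\1\end{cases}\qquad
\tf(u)\asymp\begin{cases}u^{1/\alpha}&\text{if }\alpha<1,\\u/|\log u|&\text{if }\alpha=1,\\u&\text{if }\alpha>1.\end{cases}
\end{equation}
In particular $\G(n)\asymp n\g(n)$ and $\tf(2u)\le C\tf(u)$. Also $\tf(u)\le u$. For all $u>0$ and $n\geq0$, the pure pinned and free partition functions satisfy
\begin{equation}\label{pure}
c_ue^{n\tf(u)}\le Z_n^{\rm pur}(u)\le e^{n\tf(u)},\qquad e^{n\tf(u)-u}\le Z_n^{\rm pur,f}(u)\le(n+1)e^{n\tf(u)}.
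\end{equation}
Indeed, $e^{-n\tf(u)}Z_n^{\rm pur}(u)$ is the mass function of a positive recurrent renewal, and $e^uZ_n^{\rm pur,f}(u)$ is submultiplicative in $n$ (see \cite[Lem.~3.1]{BL}).

\begin{lemma}\label{lem:hom}
Let $\ell:=\lfloor c/\tf(u)\rfloor$ with $c$ small enough, and $m:=\lceil1/u\rceil$. Let $\pi(y):=\frac1m\sum_{j=1}^m\bP(\tau_j=y)$. For small $u$ one has $\bE\,e^{u|\tau\cap[0,\ell)|}\le2$. Moreover, for all $\lambda\ge1$,
\[
\max_{y\ge\ell/\lambda}\pi(y)\le C\lambda/\ell,\qquad\sum_{y\notin[\ell/\lambda,\lambda\ell]}\pi(y)\le C\lambda^{-\alpha'}.
\]
\end{lemma}

\begin{proof}
By \eqref{renewal}, $(e^u-1)\G(\ell)\le1/2$ if $c$ is small. Expanding $\prod_{0\le x<\ell}(1+(e^u-1)\ind_{\{x\in\tau\}})$ bounds the exponential moment by $\sum_{j\geq0}((e^u-1)\G(\ell))^j\le2$.

Again by \eqref{renewal}, $\pi(y)\le u\g(y)\le C\ell^{-1}(1\vee\ell/y)^{1-\alpha'}$ for $y\geq1$. This gives the bound on the maximum, and the bound on the sum over $y<\ell/\lambda$. Finally, in each of the three cases of \eqref{renewal},
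\[
\bP(\tau_m>\lambda\ell)\le\frac{m\,\bE[\tau_1\wedge\lambda\ell]}{\lambda\ell}\le C\lambda^{-\alpha'}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{B} Q. Berger, \emph{Pinning model in random correlated environment: appearance of an infinite disorder regime}, arXiv:1303.2990.
\bibitem{BL} Q. Berger and H. Lacoin, \emph{Sharp critical behavior for pinning models in a random correlated environment}, Stochastic Process. Appl. 122 (2012), 1397--1436.
\bibitem{BP} Q. Berger and J. Poisat, \emph{On the critical curves of the pinning and copolymer models in correlated Gaussian environment}, Electron. J. Probab. 20 (2015), no.~71.
\bibitem{BG} T. Bodineau and G. Giacomin, \emph{On the localization transition of random copolymers near selective interfaces}, J. Stat. Phys. 117 (2004), 801--818.
\bibitem{Bog} V. I. Bogachev, \emph{Gaussian Measures}, Amer. Math. Soc., 1998.
\bibitem{BDZ} E. Bolthausen, J.-D. Deuschel and O. Zeitouni, \emph{Entropic repulsion of the lattice free field}, Comm. Math. Phys. 170 (1995), 417--443.
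\bibitem{CCP} D. Cheliotis, Y. Chino and J. Poisat, \emph{The random pinning model with correlated disorder given by a renewal set}, arXiv:1709.06899.
\bibitem{DM} A. Dembo and S. Mukherjee, \emph{Persistence of Gaussian processes: non-summable correlations}, arXiv:1508.06659.
\bibitem{DGLT} B. Derrida, G. Giacomin, H. Lacoin and F. L. Toninelli, \emph{Fractional moment bounds and disorder relevance for pinning models}, Comm. Math. Phys. 287 (2009), 867--887.
\bibitem{FF} N. Feldheim and O. Feldheim, \emph{Long gaps between sign-changes of Gaussian stationary processes}, Int. Math. Res. Not. (2015), 3021--3034.
\bibitem{FFM} N. Feldheim, O. Feldheim and S. Muirhead, \emph{Persistence and entropic repulsion of stationary Gaussian fields with spectral singularity at the origin}, arXiv:2605.20587.
\bibitem{G} G. Giacomin, \emph{Random Polymer Models}, Imperial College Press, 2007.
\bibitem{GLZ} G. Giacomin, A. Legrand and M. Zamparo, \emph{The localized phase of pinning models with correlated Gaussian disorder}, arXiv:2604.01137.
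\bibitem{GT} G. Giacomin and F. L. Toninelli, \emph{Smoothing effect of quenched disorder on polymer depinning transitions}, Comm. Math. Phys. 266 (2006), 1--16.
\bibitem{Lan} N. S. Landkof, \emph{Foundations of Modern Potential Theory}, Springer, 1972.
\bibitem{Sz} A.-S. Sznitman, \emph{Brownian Motion, Obstacles and Random Media}, Springer, 1998.
\bibitem{Vojta} T. Vojta, \emph{Rare region effects at classical, quantum and nonequilibrium phase transitions}, J. Phys. A 39 (2006), R143--R205.
\end{thebibliography}

\end{document}
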